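# CLASSIFICATION OF THE LINEARLY CLOSED HIGHER SPIN CURRENT ALGEBRAS IN CLASSICAL AND QUANTUM WZNW MODELS

Claude

*Autonomous unpublished manuscript*

Higher spin extensions of the Virasoro algebra are of two kinds. Those obtained from operator products [1] or by Hamiltonian reduction close in general only on products of their generators (see the review [2]). Those of $W_\infty$ type [3], including their nonabelian versions [4], close linearly and are realized by bilinears of free fields. Nonabelian bosonization [5] raises the question whether the WZNW model carries an algebra of the second kind. Zaikov [6], [7] compared the classical currents

$$\psi\, t_a\partial^n\psi ,\qquad\qquad {\rm tr}\,(\partial g^{-1}\partial^n g\,t_a) \tag{1}$$

of the free fermionic and WZNW models. He found that the first family spans an invariant space, while the second requires additional currents of ever higher degree, an effect he called an "explosion". Nonlinear deformations of $W_\infty$ and of its matrix versions have been studied in detail [8], [9], but these results concern particular families of generators. The closest general result known to us is D'Andrea's theorem [10] on the Lie conformal algebra underlying a simple vertex algebra. It describes ideals and says nothing about subalgebras.

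In this note we find all linearly closed spaces of local WZNW currents that contain the affine currents and the stress tensor. We do so for every simple Lie algebra, both classically and at every nonzero noncritical quantum level, and we also treat $GL(N)$. The explosion turns out to be total: one additional current generates every local current of the model. The only exceptions are the free field bilinears of the quantum $so(N)_1$, $sp(2n)_{-1/2}$ and $gl(N)_{\pm1}$ models. In particular, no redefinition of the WZNW currents (1) avoids the explosion, either classically or at any other level.

Let $\mathfrak g$ be a complex simple Lie algebra, with the invariant form normalized by $(\theta,\theta)=2$ for the highest root $\theta$, or let $\mathfrak g=gl(N)$, $N\ge2$, with $(x,y)={\rm tr}\,xy$. Let $J_b$ be an orthonormal basis of $\mathfrak g$, and let $h^\vee$ be the dual Coxeter number of $\mathfrak g'=[\mathfrak g,\mathfrak g]$. We put $\hbar=0$ in the classical theory and $\hbar=1$ in the quantum theory. The level $k$ is any complex number with

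$$k\ne0,\qquad k+\hbar h^\vee\neq0 .$$

The space $V=\bigoplus_n V_n$ of local holomorphic currents is graded by spin, with $V_0=\mathbb C1$ and $V_1=\mathfrak g$. For $\hbar=1$ it is the simple affine vertex algebra of level $k$, with products $a_{(n)}b$ [11]. For $\hbar=0$ it is the algebra of differential polynomials on $\mathfrak g$. In that case the Poisson bracket $\{a_\lambda b\}=\sum_{m\ge0}\lambda^m a_{(m)}b/m!$ is determined by $\{x_\lambda y\}=[x,y]+k(x,y)\lambda$, and we set $a_{(-n-1)}b=(\partial^{(n)}a)b$, where $\partial^{(n)}=\partial^n/n!$. The rules

$$[a_{(m)},b_{(n)}]=\sum_{i\ge0}\binom mi(a_{(i)}b)_{(m+n-i)},\qquad a_{(m)}b=-\sum_{i\ge0}(-1)^{m+i}\partial^{(i)}(b_{(m+i)}a) \tag{2}$$

hold for all integers $m,n$ if $\hbar=1$, and for $m,n\ge0$ if $\hbar=0$. We write $x_n=x_{(n)}$ for $x\in\mathfrak g$, and $L_m=T_{(m+1)}$ for the Sugawara tensor $T$. In both theories

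$$[x_1,y_{-1}]=\hbar[x,y]_0+k(x,y),\quad [x_1,y_{-n}]=[x,y]_{1-n}\ \ (n\ge2),\quad [L_m,x_n]=-nx_{m+n}\ \ (n\ge0). \tag{3}$$

For $gl(N)$ we have $V=V'\otimes V''$ and $T=T'+T''$, where $V'$ is generated by $sl(N)$ and $V''$ by the current $j$ of the unit matrix. For simple $\mathfrak g$ we put $V'=V$, $V''=\mathbb C1$ and $T'=T$.

We shall often use the following property:

$$v\in V_n,\quad n\ge1,\quad x_mv=0\ \text{ for all } x\in\mathfrak g,\ m\ge1\qquad\Longrightarrow\qquad v=0. \tag{4}$$

For $\hbar=1$ this follows from the simplicity of $V$. For $\hbar=0$, if $\partial^{m-1}$ is the highest derivative occurring in $v$, then $x_mv$ is a nonzero multiple of the partial derivative of $v$ with respect to the corresponding variable. For simple $\mathfrak g$ it is enough to test $m=1$ in (4), since the $x_1$ generate all $x_m$ with $m\geq 1$.

Let $A$ be the span of $1$, $\mathfrak g$, $T$ and their derivatives. We call a subspace $R$ with $A\subset R\subset V$ **closed** if $a_{(m)}b\in R$ for all $a,b\in R$ and $m\ge0$. Thus $R$ is a Lie conformal subalgebra: it is invariant under all transformations generated by its own currents. Since $T\in R$, it is graded and stable under $\partial$.

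Besides $A$ and $V$ there are the free field examples. Let $U$ be a vector space with a nondegenerate form, and consider spin $\frac12$ fields with $u(z)u'(w)\sim\langle u,u'\rangle/(z-w)$. They are fermions if the form is symmetric and bosons if it is skew. It is known [12] that the even part of their Fock space is the quantum algebra $V$ for

(a) $\mathfrak g=so(U)$ at $k=1$ if $\dim U\ge5$, and $\mathfrak g=so(3)=sl(2)$ at $k=2$;

(b) $\mathfrak g=sp(U)$ at $k=-\frac12$, $\dim U\ge2$.

If $U=\mathbb C^N\oplus\mathbb C^{N*}$, the part of charge zero is $V$ for

(c) $\mathfrak g=gl(N)$ at $k=1$, $N\ge2$ (fermions [12]), or at $k=-1$, $N\ge3$ (bosons [13]).

In each case $1$ and the bilinears $:\!\partial^pu\,\partial^qu'\!:$ lying in $V$ span a closed space $F$, different from $A$ and $V$. Modulo constants these are the algebras $oc$, $spc$ and $gc$ of [14].

**Theorem 1.** *Let $\mathfrak g$ be simple and let $R$ be closed. Then $R=A$, or $R=V$, or $\hbar=1$ and $R$ is a space $F$ of type* (a) *or* (b).

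For $so(8)$ there are three choices of $U$, related by triality.

**Theorem 2.** *Let $\mathfrak g=gl(N)$, $N\geq 2$, and let $R$ be closed and not contained in $V'+V''$. Then $R=V$, or $\hbar=1$ and $R$ is the space $F$ of type* (c) *or its image under $j\to-j$.*

The hypothesis of Theorem 2 excludes only the case in which the $U(1)$ sector decouples. In that case Theorem 1 applies to the $V'$-components of $R$.

The proofs rest on the following construction. Fix a closed space $R$. For $a,b\in R$ let $a\cdot b$ be the class of $a_{(-1)}b$ in $V/R$. The operators $r_{(m)}$ with $r\in R$, $m\ge0$ act on $V/R$, and

$$a\cdot b=b\cdot a,\qquad 1\cdot b=0,\qquad r_{(m)}(a\cdot b)=(r_{(m)}a)\cdot b+a\cdot(r_{(m)}b). \tag{5}$$

Classically this is evident. In the quantum case it follows from (2), because all correction terms are built from nonnegative products of elements of $R$ and so lie in $R$. We write $a\perp b$ if $\partial^na\cdot b=0$ for all $n\ge0$. This relation is symmetric, by (5) with $r_{(m)}=\partial$. Also by (5),

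$$a\cdot b=0,\quad r_{(0)}a=\partial a,\quad r_{(0)}b=0\ \text{ for some } r\in R\qquad\Longrightarrow\qquad a\perp b. \tag{6}$$

The first step of the next proof adapts the standard argument that $a(z)b\neq0$ for nonzero $a,b$ in a simple vertex algebra [15]; compare also [10].

**Lemma 1.** *Suppose that $\mathfrak g=V_1$ is irreducible under the operators $x_0$, $x\in\mathfrak g$, and $r_{(1)}$, $r\in R_2$. (This is automatic for simple $\mathfrak g$.) If $a\perp b$ for some nonconstant $a,b\in R$, then $R=V$.*

*Proof.* Put $I_b=\{a\in R: a\perp b\}$. Let $a\in I_b$ and $r\in R$. For all large $m$ we have $r_{(m)}b=0$. Applying $r_{(m)}$ to $(e^{z\partial}a)\cdot b=0$ then gives

$$\sum_{i\ge0}\binom mi z^{-i}\,(e^{z\partial}r_{(i)}a)\cdot b=0 .$$

The sum is finite, and the $\binom mi$ are linearly independent polynomials in $m$, so each term vanishes. Thus $I_b$ is stable under all $r_{(i)}$, $i\geq0$. In particular it is graded and $\partial$-stable, and by (2) it is an ideal of $R$.

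By (3) and (4), a nonzero vector of spin $n\ge2$ is not annihilated by $L_1$ and all the $x_1$ simultaneously. Hence an ideal containing a nonconstant element meets $\mathfrak g$, and by irreducibility it contains $\mathfrak g$. So $\mathfrak g\subset I_b$. By symmetry $b\in I_x$ for every $x\in\mathfrak g$, and therefore the ideal $I=\bigcap_{x\in\mathfrak g}I_x$ contains $\mathfrak g$.

It follows that $x_{-2}y\in R$ for $x,y\in\mathfrak g$. Hence for $x'\in\mathfrak g$ the ideal $I$ contains

$$x'_1x_{-2}y=[x',x]_{-1}y+k(x',y)\,\partial x .$$

Thus $T'\in I$. If $v\in R$ is an eigenvector of $T'_{(1)}$ with positive eigenvalue, then $v\in I$, which means that all $x_{-m}v$ lie in $R$. Starting from the vectors $\partial^px$, $x\in\mathfrak g'$, we obtain by induction $V'_n\otimes V''\subset R$ for all $n\ge1$. Applying $x_1$ to $V_1'\otimes V''$ gives $V''\subset R$. ∎

We consider the free field models first. The interpolation argument in the second half of the next proof is of the kind used by Kac and Radul [16].

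**Lemma 2.** *In the cases* (a), (b), (c) *let $R$ be closed and contain $F_2$. In case* (b) *with $\dim U=2$ assume also $R\supset F_3$. Then $R=F$ or $R=V$.*

*Proof.* For $r\in F_{p+1}$ define an operator $\sigma(r)$ on $U$ (on $\mathbb C^N$ in case (c)) by $r_{(0)}u=\partial^p\sigma(r)u$. By Wick's theorem, in the cases (a) and (b) $\sigma$ identifies $F_{p+1}/\partial F_p$ with $\mathfrak g$ for even $p$, and with the self-adjoint operators on $U$ for odd $p$. In case (c) it identifies this quotient with $gl(N)$ for all $p$. From (2),

$$\sigma(r_{(0)}r')=[\sigma(r),\sigma(r')],\qquad\qquad \sigma(x_1r)=p\,x\,\sigma(r)\quad\text{if } x_0r=0. \tag{7}$$

Put $\Sigma_p=\sigma(R\cap F_{p+1})$. We have $\Sigma_2\supset\mathfrak g'$, either by assumption or because $[\Sigma_1,\Sigma_1]=\mathfrak g'$. Taking commutators, we get $\Sigma_p\supset\mathfrak g'$ for all even $p$, and in case (c) for all $p$.

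For such $p\geq1$, lift $\mathfrak g'$ equivariantly to $R\cap F_{p+1}$. The lift $r$ of $x$ satisfies $x_0r=0$, so $x^2\in\Sigma_{p-1}$ by (7). In the cases (a) and (b) these squares span the self-adjoint operators. In case (c) they span $gl(N)$ together with $\mathfrak g'$. Hence $R\supset F$.

In case (c) with $p=1$, the lift $r$ of $x$ satisfies $r_{(1)}j=j_1r=x$ and $r_{(1)}x=x_1r=x^2$. So the hypothesis of Lemma 1 holds. Moreover $F\not\subset V'+V''$, since $j_1(V'+V'')\subset V''$.

Now take $v\in R$ and $u,u'\in U$, of opposite charges in case (c), and write

$$:\!u(z)u'(w)\!:v=\sum_{p,q}z^pw^qv_{p,q}.$$

Let $\ell$ be a linear form vanishing on $R$. For each integer $d$, the sum $f=\sum_{p+q=d}\ell(v_{p,q})z^pw^q$ is a Laurent polynomial. If $s+t>d$, then $\partial_z^s\partial_w^tf(1,1)$ is the value of $\ell$ on a nonnegative mode of $:\!\partial^su\,\partial^tu'\!:$ applied to $v$, so it vanishes. Thus $f$ has a terminating Taylor series and is a polynomial. This shows that $v_{p,q}\in R$ whenever $p<0$ or $q<0$.

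So $R$ is stable under each (neutral) product of two oscillators of which at least one is an annihilator. Under the products of a creator and an annihilator, the sectors of $V$ with fixed particle number are irreducible and pairwise inequivalent. Hence $R$ is a sum of such sectors. Products of two annihilators map each sector with positive particle number nontrivially to the preceding one. If $R\ne F$, then $R$ therefore contains the four-particle sector. In that case $x\perp y$ for $x,y\in\mathfrak g$, and $R=V$ by Lemma 1. ∎

We now turn to a general WZNW model and locate the first new current.

**Lemma 3.** *Let $\mathfrak g$ be simple, $R\neq A$ and $R_2=A_2$. Then $\mathfrak g=sl(2)$, and $R_3$ is the direct sum of $A_3$ and a triplet $W^a$, $a\in\mathfrak g$, with*

$$L_1W^a=0,\qquad x_1W^a=\tfrac16\,\partial[a,x]+(a,x)\,T. \tag{8}$$

*Proof.* Let $n\ge3$ be the least spin with $R_n\ne A_n$. We have $L_1\partial^{(p)}x=(p+1)\partial^{(p-1)}x$ and $L_1\partial^{(p)}T=(p+3)\partial^{(p-1)}T$. So $L_1:A_n\to A_{n-1}$ is bijective, and $R_n=A_n\oplus\Pi$, where $\Pi\ne0$ is the kernel of $L_1$ in $R_n$. For $w\in\Pi$ write

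$$x_1w=\partial^{(n-2)}Dx+\phi(x)\,\partial^{(n-3)}T,\qquad D\in{\rm End}\,\mathfrak g,\quad\phi\in\mathfrak g^* .$$

With the convention $\partial^{(-1)}=0$ we find

$$x_2w=-L_1x_1w=-(n-1)\,\partial^{(n-3)}Dx-n\,\phi(x)\,\partial^{(n-4)}T,$$

$$y_1x_1w=\partial^{(n-3)}\big([y,Dx]+\phi(x)y\big).$$

The relation $[x_1,y_1]=[x,y]_2$ now gives $\phi=0$ if $n\ge4$, and for every $n\geq3$

$$(n-1)D[x,y]+[Dx,y]+[x,Dy]=\phi(x)y-\phi(y)x. \tag{9}$$

Suppose $\phi=0$. In the Hermitian structure defined by a compact form of $\mathfrak g$, the three bilinear maps $D[x,y]$, $[Dx,y]$, $[x,Dy]$ have the same Hilbert–Schmidt norm $\sqrt{2h^\vee}\,\|D\|$. For $n\ge4$ the triangle inequality gives $D=0$. For $n=3$ it is an equality, so $[x,Dy]=-D[x,y]$. Then $D$ anticommutes with every ${\rm ad}\,x$, and hence also commutes with every ${\rm ad}[x,y]$. Again $D=0$. By (4), $\phi=0$ thus implies $w=0$.

Consequently $n=3$, and $w\mapsto\phi$ is an isomorphism of $\mathfrak g$-modules $\Pi\to\mathfrak g^*$. Let $W^a$ correspond to $\phi=(a,\cdot)$. If $a$ lies in a Cartan subalgebra $\mathfrak h$, then $D$ commutes with ${\rm ad}\,\mathfrak h$ and so preserves $\mathfrak h$. By (9), $(a,x)y=(a,y)x$ for all $a,x,y\in\mathfrak h$, so the rank is one. In $sl(2)$,

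$$[a,[x,y]]=2(a,x)y-2(a,y)x. \tag{10}$$

Hence $D=\frac16{\rm ad}\,a$ solves (9). This solution is unique by the case $\phi=0$. ∎

It remains to study currents of spin two. We identify $S^2\mathfrak g$ with the symmetric operators on $\mathfrak g$, so that $a\otimes a$ is $x\mapsto(a,x)a$. As in the general Virasoro construction [17], put

$$L(Q)=\tfrac12\sum_b(QJ_b)_{-1}J_b,\qquad Q\in S^2\mathfrak g.$$

Then $V_2=\partial\mathfrak g+L(S^2\mathfrak g)$, and (2) and (3) give

$$L(Q)_{(1)}x=x_1L(Q)=\hat Qx,\qquad \hat Q=kQ+\frac\hbar2\sum_b{\rm ad}(QJ_b)\,{\rm ad}J_b . \tag{11}$$

By invariance of the form, the last sum equals $\sum_b{\rm ad}J_b\;Q\;{\rm ad}J_b$. For $Q\in S^2\mathfrak g'$ the Casimir operator acts as

$$\sum_b[{\rm ad}J_b,[{\rm ad}J_b,Q]]=4h^\vee Q-2\sum_b{\rm ad}J_b\,Q\,{\rm ad}J_b .$$

So on a component of $S^2\mathfrak g'$ with highest weight $\nu$, with $\rho$ the Weyl vector,

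$$\hat Q=\Big(k+\hbar h^\vee-\frac\hbar4(\nu,\nu+2\rho)\Big)Q. \tag{12}$$

The factor equals $k+\hbar h^\vee/2$ for $\nu=\theta$ and $k-\hbar$ for $\nu=2\theta$. For $sp(2n)$ and $\nu=2\varepsilon_1+2\varepsilon_2$ it equals $k+\hbar/2$.

Put $K=\{Q:L(Q)\in R\}$. For $P,Q\in K$, apply $L(Q)_{(1)}$ to the relation $\sum_b PJ_b\cdot J_b=0$. By (5) and (11) we obtain the basic constraint

$$\hat QP+P\hat Q\in K\qquad\text{for all }P,Q\in K. \tag{13}$$

In other words, $K$ is a submodule of $S^2\mathfrak g$ for the Lie algebra $\mathfrak s\subset gl(\mathfrak g)$ generated by ${\rm ad}\,\mathfrak g$ and $\hat K=\{\hat Q:Q\in K\}$.

There are very few such Lie algebras. For $so(U)=\Lambda^2U$ with $\dim U\ge5$, and for $sp(U)=S^2U$ with $\dim U\ge4$, recall the decompositions

$$S^2(\Lambda^2U)=\Lambda^4U\oplus S_{(2,2)}U,\qquad S^2(S^2U)=S^4U\oplus S_{(2,2)}U,\qquad S_{(2,2)}U=\mathbb C\oplus\mathfrak p_U\oplus Y. \tag{14}$$

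The first two are decompositions into irreducible $gl(U)$-modules, and the third into irreducible $\mathfrak g$-modules. Here $\mathfrak p_U$ is the module of traceless self-adjoint operators on $U$, and $Y$ has highest weight $2\varepsilon_1+2\varepsilon_2$. The modules $\mathbb C$ and $\mathfrak p_U$ occur in $S^2\mathfrak g$ only once. The next lemma is a special case of Dynkin's results [18], and we include a short derivation.

**Lemma 4.** *Let $\mathfrak g$ be simple. Let $\mathfrak s\subset gl(\mathfrak g)$ be a subalgebra, closed under transposition, which contains ${\rm ad}\,\mathfrak g$, the identity and a nonscalar symmetric operator. Then $\mathfrak s=gl(\mathfrak g)$, or $\mathfrak g$ is $so(U)$ or $sp(U)$ as in* (14) *and $\mathfrak s=gl(U)$ with its natural action.*

*Proof.* The traceless part $\mathfrak s_0$ of $\mathfrak s$ acts irreducibly, so it is semisimple. Split it into skew and symmetric operators, $\mathfrak s_0=\mathfrak k\oplus\mathfrak p$, where $\mathfrak p\ne0$. The trace form is nondegenerate on $\mathfrak k$, so $\mathfrak k$ is a self-dual $\mathfrak g$-module.

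By [19], the module $so(\mathfrak g)/{\rm ad}\,\mathfrak g$ is zero for $sl(2)$, is a sum of two inequivalent mutually dual irreducible modules for $sl(n)$ with $n\ge3$, and is irreducible otherwise. Hence $\mathfrak k=so(\mathfrak g)$ or $\mathfrak k={\rm ad}\,\mathfrak g$. In the first case $\mathfrak s=gl(\mathfrak g)$, because the traceless symmetric operators form an irreducible $so(\mathfrak g)$-module.

Otherwise $(\mathfrak s_0,\mathfrak g)$ is a symmetric pair whose fixed subalgebra is simple of rank at least two, and the adjoint module of $\mathfrak g$ extends to a faithful $\mathfrak s_0$-module. We go through Cartan's list [20].

- The pair $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$ is excluded, since a tensor product of two nontrivial $\mathfrak g$-modules is reducible.
- The pairs $(E_6,C_4)$, $(E_6,F_4)$, $(E_7,A_7)$, $(E_8,D_8)$, $(F_4,B_4)$ are excluded, since the larger algebra has no irreducible module of dimension $36$, $52$, $63$, $120$, $36$ respectively.
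- The pairs $(so(n+1),so(n))$ with $n\ge6$ are excluded, since by (14) the vector module does not occur in $S^2\mathfrak g$. For $n=5$ the pair is $(sl(4),sp(4))$.

There remain $(sl(U),so(U))$ and $(sl(U),sp(U))$. For these $\mathfrak p\cong\mathfrak p_U$. As this module occurs only once in $S^2\mathfrak g$, the embedding is the natural one. ∎

*Proof of Theorem 1 for rank at least two.* Let $R\ne A$. By Lemma 3, $R_2\neq A_2$. By (4) and (11), $L(Q)$ is determined by $\hat Q$, and $T$ corresponds to $\hat Q=1$. So $\hat K$ contains a nonscalar operator, and Lemma 4 applies.

Suppose $\mathfrak s=gl(\mathfrak g)$. Then $K=S^2\mathfrak g$, that is, $R_2=V_2$. Choose orthogonal nonisotropic elements $h,h'$ of a Cartan subalgebra, and put $r=h_{-1}h/(2k(h,h))$. We have $h\cdot h'=0$, $r_{(0)}h=\partial h$ and $r_{(0)}h'=0$. By (6) and Lemma 1, $R=V$.

Suppose $\mathfrak s=gl(U)$. The identity operator lies both in $K$ and in $S_{(2,2)}U$, so $K\supset S_{(2,2)}U\supset Y$. On the other hand, $\hat K$ lies in the symmetric part $\mathbb C\oplus\mathfrak p_U$ of $\mathfrak s$. Hence the factor (12) vanishes on $Y$, which gives

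$$k=\hbar\quad\text{for }so(U),\qquad\qquad k=-\hbar/2\quad\text{for }sp(U). \tag{15}$$

Since $k\ne0$, we have $\hbar=1$ and we are in case (a) or (b). The space $R_2$ contains $\partial\mathfrak g$ and the unique submodules of $V_2$ of types $\mathbb C$ and $\mathfrak p_U$. So it contains $F_2$, and Lemma 2 finishes the proof. ∎

*Proof of Theorem 1 for $sl(2)$.* Let $e,h,f$ be the standard basis. By (3),

$$f_1e_{-1}^n1=n\big(k-(n-1)\hbar\big)e_{-1}^{n-1}1. \tag{16}$$

Thus $V_2$ is the sum of $A_2$ and the quintet generated by $e_{-1}e$, and by (12) this quintet vanishes exactly when $k=\hbar$. Let $R\neq A$. There are three cases.

*(i) $R_2\ne A_2$.* Then $k\ne\hbar$ and $R_2=V_2$. If $k=2\hbar$, we are in case (a) and Lemma 2 applies. So let $k\ne2\hbar$.

For $r=h_{-1}e$, formula (2) gives $r_{(0)}e=2e_{-1}e$. Hence $R$ contains $r_{(0)}(e_{-1}e)=4e_{-1}^31$ and the septet generated by it. By (16), the map $x\otimes v\mapsto x_1v$ from the product of $\mathfrak g$ and this septet to $V_2$ is nonzero. It must take values in the quintet. If we realize the two multiplets by harmonic cubic and quadratic polynomials in three variables, it is therefore a multiple of the directional derivative.

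The vector $u$ of weight zero in the septet corresponds to $2\xi_3^3-3\xi_3(\xi_1^2+\xi_2^2)$, and $h$ corresponds to the direction $\xi_3$. So $h_1u$ is a nonzero vector of the quintet. It is not a combination of $\partial h$ and $h_{-1}h$, because $\partial h$ lies in a triplet and $h_{-1}h$ has a nonzero singlet component.

The kernel of $h_0$ in $V$ is $M\otimes C$. Here $M$ is the Fock space generated by $h$, and $C$ is the common kernel of the $h_m$, $m\ge0$. Since $C_1=0$, we can write

$$u=u'+h_{-1}b+u'',\qquad u'\in M_3,\quad b\in C_2,\quad u''\in C_3 .$$

We have $b\ne0$, because $h_1u\notin M_2$. Put $t=h_{-1}h/(4k)\in R$. The three terms have eigenvalues $3$, $1$, $0$ under $t_{(1)}$, so $h_{-1}b\in R$. Thus $b\in R_2$, $h\cdot b=0$, $t_{(0)}h=\partial h$ and $t_{(0)}b=0$. By (6) and Lemma 1, $R=V$.

*(ii) $R_2=A_2$ and $k\ne\hbar$.* Now $e\cdot e\ne0$, and $R$ contains the triplet (8). By the Poincaré–Birkhoff–Witt theorem, every triplet in $V_3$ has the form

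$$W^a=\alpha\,a_{-1}T+\beta\sum_b[a,J_b]_{-2}J_b+\gamma\,\partial^2a .$$

From (3) and (10) we get $e_1W^e=(\alpha-2\beta)\,e_{-1}e$, which must vanish by (8). So $\alpha=2\beta$, and $\beta\ne0$ because $W^a\notin A$. This gives the relation

$$2\,e\cdot T+\sum_b\partial[e,J_b]\cdot J_b=0. \tag{17}$$

We apply $W^e_{(3)}$ to (17). From (8), $x_2W^a=-\frac13[a,x]$ and $x_3W^a=0$. By (2), for $y\in\mathfrak g$,

$$W^e_{(3)}y=0,\qquad W^e_{(3)}\partial y=3W^e_{(2)}y=[e,y],\qquad W^e_{(3)}T=L_2W^e .$$

By Schur's lemma $L_2W^a=\mu a$ for some constant $\mu$. Applying $x_1$, we get

$$\mu k\,(x,a)=L_2x_1W^a+x_3W^a=\frac c2\,(x,a),\qquad c=\frac{3\hbar k}{k+2\hbar},$$

where $c$ is the central charge. By (5) and (10), the image of (17) is $(2\mu-2)\,e\cdot e=0$. Hence $c=2k$, which forces $\hbar=1$ and $k=-\frac12$.

We are then in case (b). Lemma 3 applies to $F$ as well, and by (4) the vectors (8) are unique. So $R_2=F_2$ and $R_3=F_3$, and Lemma 2 applies.

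*(iii) $k=\hbar=1$.* Here $V$ is the vertex algebra of the lattice $\sqrt2\,\mathbb Z$ [11]. We have $T=\frac12\eta_{-1}\eta$ with $\eta=h/\sqrt2$, and $\dim V_3=7=\dim A_3+3$. By Lemma 3, $R_3=V_3$. So $R$ is stable under the operator $H=\frac16(\eta_{-1}^31)_{(2)}$, which satisfies $[H,\eta_{-1}]=\partial$.

Let $\mathcal M=\bigoplus_n\mathcal M_n$ be the Fock space generated from $e$ by the $\eta_{-m}$, graded by oscillator level. On $\mathcal M_n$,

$$H=\frac{\sqrt2}3+\sqrt2\,n+\frac12\sum_{p,q\ge1}\big(\eta_{-p}\eta_{-q}\eta_{p+q}+\eta_{-p-q}\eta_p\eta_q\big).$$

The last term is the cut-and-join operator. It is diagonal in the basis of Schur functions, and its eigenvalues are integers, namely the sums of contents of Young diagrams [21].

The map $R\cap\mathcal M_n\to\mathcal M_{n+1}/(R\cap\mathcal M_{n+1})$ induced by $\eta_{-1}$ commutes with $H$, because $\partial$ preserves $R\cap\mathcal M$. The spectra of $H$ on the two sides are disjoint, since $\sqrt2\notin\mathbb Z$. So this map is zero. Thus $R\cap\mathcal M$ is stable under $\eta_{-1}$, and hence under all $\eta_{-m}$, as $[\partial,\eta_{-m}]=m\,\eta_{-m-1}$. Therefore $\eta\perp e$, and $R=V$ by Lemma 1. ∎

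*Proof of Theorem 2.* Let $R\ne V$. Take $w\in R_n$ outside $V'+V''$, with $n$ minimal. Its class in

$$V/(V'+V'')=(V'/\mathbb C1)\otimes(V''/\mathbb C1)$$

is annihilated by $L_1$ and by all $x_m$ with $m\ge1$. The conditions for $x\in\mathfrak g'$, together with (4), force the first factor to have spin one. The conditions for $j$ force the second factor to be linear in the derivatives of $j$. So the class is $a\otimes\partial^{n-2}j$ with $a\in\mathfrak g'$, and the condition for $L_1$ gives $n=2$.

Let $\pi'$ and $\pi''$ be the projections of $\mathfrak g$ onto $\mathfrak g'$ and $\mathbb Cj$. For $a\in\mathfrak g'$ split the operator $B_ax=ax+xa$ as $B_a=d_a+E_a$, where

$$d_a=\pi'B_a\pi',\qquad E_ax=\frac2N\big({\rm tr}(ax)\,j+{\rm tr}(x)\,a\big).$$

Then $S^2\mathfrak g=S^2\mathfrak g'\oplus\{E_a\}\oplus\mathbb C\pi''$. The $d_a$ span the only adjoint submodule of $S^2\mathfrak g'$ for $N\ge3$. For $N=2$ there is no such submodule and $d_a=0$. We have just seen that $K$ projects onto $\{E_a\}$. Hence there is a constant $\tau$ such that, for all $a\in\mathfrak g'$,

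$$P_a=E_a+\tau d_a\in K,\qquad \hat P_a=kE_a+\big(k+\tfrac12\hbar N\big)\tau\,d_a .$$

The operators $\hat P_a$ mix $\mathfrak g'$ and $\mathbb Cj$, so the hypothesis of Lemma 1 holds.

The space $K$ also contains the operator $Q_T=\pi'/(k+\hbar N)+\pi''/k$, for which $L(Q_T)=T$. We claim that every invariant element of $K$ is a multiple of $Q_T$. Otherwise $\pi''\in K$, so $T''\in R$, and (13) gives $E_a\in K$, that is, $j\cdot a=0$. Then (6) with $r=T''$ and Lemma 1 would give $R=V$.

Put $s=(2k+\hbar N)\tau^2$. By (13), $K$ contains

$$Z_a=\hat P_aP_a+P_a\hat P_a=2kE_a^2+s\,d_a^2+\big(2k+\tfrac12\hbar N\big)\tau\,(E_ad_a+d_aE_a).$$

Sum this over an orthonormal basis of $\mathfrak g'$. The last term drops out by invariance. We have $\sum E_a^2=\frac4N\big(\pi'+(N^2-1)\pi''\big)$, and $\sum B_a^2=2N-\frac4N$ on $\mathfrak g'$. Hence $\sum d_a^2=\frac2N(N^2-4)\pi'$. The invariant element $\sum Z_a$ must be proportional to $Q_T$, which gives

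$$(k+\hbar N)\big(4k+s(N^2-4)\big)=4k^2(N^2-1). \tag{18}$$

Next let $e$ be the matrix unit $e_{1N}$. Then $E_e^2=\frac4N\,e\otimes e$, $d_e^2=(2-\frac4N)\,e\otimes e$ and $E_ed_e=d_eE_e=0$. Hence

$$Z_e=\frac2N\big(4k+s(N-2)\big)\,e\otimes e. \tag{19}$$

Suppose $k\ne\hbar$. If $e\otimes e$ were in $K$, so would be its conjugate $f\otimes f$, where $f=e_{N1}$. By (12) and (13), $K$ would then contain $(k-\hbar)(e\otimes f+f\otimes e)$. The invariant component of this operator is a nonzero multiple of $\pi'$, contrary to the claim above. So (19) vanishes, which means that $N\ge3$ and $s(N-2)=-4k$. Substituting in (18) gives $-(k+\hbar N)=k(N-1)$, that is, $k=-\hbar$.

Thus $k=\pm\hbar$, so $\hbar=1$ and we are in case (c). For $N\ge3$, equation (18) gives $\tau=\pm2/(N+2k)$, and the automorphism $j\to-j$ exchanges the two signs. For $N=2$ the value of $\tau$ is immaterial.

All of this applies in particular to $F$, which is not contained in $V'+V''$ by the proof of Lemma 2. The span of $A_2$ and the $L(P_a)$ has dimension $2N^2=\dim F_2$, so it equals $F_2$ for one of the two signs. After applying $j\to-j$ if necessary, we have $R\supset F_2$, and Lemma 2 gives $R=F$. ∎

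We can now return to the classical currents (1), with $t_a$ running over all of $gl(N)$ as in [6]. The WZNW currents with $n=1$ are $-{\rm tr}\big((g^{-1}\partial g)^2t_a\big)$. For $SO(N)$ and symmetric traceless $t_a$ they lie outside $A$. For $GL(N)$ and traceless $t_a$ they lie outside $V'+V''$. So for $SO(N)$ with $N=3$ or $N\ge5$, and for $GL(N)$ with $N\ge2$, the currents (1) of spins one and two already generate, by Poisson brackets alone, every differential polynomial in $g^{-1}\partial g$. In any of these classical models, the same holds for the affine currents and the stress tensor together with any one current outside $A$ (outside $V'+V''$ for $GL(N)$).

The space $V$ contains the Fock space of a free boson, so $\dim V_n$ grows faster than any power of $n$. Under the hypotheses of Theorems 1 and 2, a linear higher spin extension with polynomially many currents per spin therefore exists only in the cases (a), (b), (c), and there it is the algebra of free field bilinears.

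Equation (15) also explains how the difference between the two models found in [6] is compatible with bosonization. For $so(N)$ the obstruction to closure is the spin two multiplet $L(Y)$, and by (12) it is a null field exactly when $k=\hbar$. It disappears in the quantum model of level one, where Witten's equivalence [5] holds. It is present at all other levels considered here, and in the classical theory.
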